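# The conjugacy class of a cutting sequence shift determines the polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabiner and Lagarias proved that the cutting sequence shift of the modular fundamental domain is not sofic, and that it determines the domain when it is known up to a permutation of symbols. We prove that, for fundamental polygons of arbitrary Fuchsian lattices outside an explicit exceptional class, the topological conjugacy class of the shift already determines the polygon and the group. The modular domain is not exceptional. We also find all automorphisms of these shifts and classify the shifts up to flow equivalence. For all polygons, we decide when the shift is sofic and when its labelled form determines the polygon. The last result answers a question of Adler and Flatto.

## 1. Results

A *polygon* is a pair $(\Gamma,P)$, where $\Gamma<PSL_2(\mathbb R)$ is a lattice and $P\subset\mathbb H$ is a closed, convex, finite-sided, locally finite fundamental polygon for $\Gamma$. As in [GL, §2.1], each geometric side of $P$ equals $P\cap\gamma P$ for one $\gamma\in\Gamma$. These elements $\gamma$ are the *letters*. A side may be paired with itself by a half-turn, whose centre is not counted as a vertex.

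A geodesic that crosses the tiles $\gamma_nP$, $n\in\mathbb Z$, in order and avoids their vertices has *cutting sequence* $(\gamma_{n-1}^{-1}\gamma_n)_n$. The closure of the set of cutting sequences is a subshift $(\Sigma_P,\sigma)$.

We compare subshifts in three increasingly weak ways:

- a *relabelling* is a bijection of alphabets carrying one subshift onto the other;
- a *conjugacy* is a homeomorphism commuting with $\sigma$;
- a *flow equivalence* is a homeomorphism of mapping tori preserving oriented orbits.

An *isometry of polygons* is an element $g\in\operatorname{Isom}(\mathbb H)=PGL_2(\mathbb R)$ with $gP=P'$ and $g\Gamma g^{-1}=\Gamma'$. It induces the relabelling $\gamma\mapsto g\gamma g^{-1}$.

### Previous results

Let $\mathcal F$ be the standard domain of $PSL_2(\mathbb Z)$. Grabiner and Lagarias proved that $\Sigma_{\mathcal F}$ is not sofic, and that a polygon whose shift is a relabelling of $\Sigma_{\mathcal F}$ is isometric to $\mathcal F$ [GL, Theorems 7.3 and 8.1]. Following Adler and Flatto [AF, p. 300], they asked what happens for other polygons, in particular in higher genus.

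Egorov [E] proved that the cutting sequences of a Dirichlet polygon form a topological Markov chain exactly when the polygon is ideal.

Duchin, Erlandsson, Leininger and Sadanand [DELS] proved symbolic rigidity for Euclidean billiards. Erlandsson, Leininger and Sadanand [ELS] determined when two compact hyperbolic polygons have the same labelled bounce sequences. They also determined when two negatively curved hyperbolic cone metrics on a closed surface have Liouville currents with the same support. These rigidity theorems all start from a given identification of the letters or of the surfaces. I know of none that starts from an abstract conjugacy.

### New results

Let $V\subset\mathbb H$ be the set of finite vertices of all tiles $\gamma P$, and let $s_v$ be the half-turn about $v$. Put
$$\widehat\Gamma=\langle\,\Gamma,\ s_v\ (v\in V)\,\rangle .$$
The idea of adjoining these half-turns and asking whether the resulting group is discrete comes from [ELS]. Throughout, primes denote objects attached to a second polygon $(\Gamma',P')$.

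**Theorem 1.** *Suppose that $\widehat\Gamma$ is not discrete, and let $(\Gamma',P')$ be any polygon.*

1. *$\Sigma_P$ and $\Sigma_{P'}$ are conjugate if and only if the polygons are isometric. Every conjugacy is the relabelling induced by an isometry, composed with a power of $\sigma$.*
2. *$\Sigma_P$ and $\Sigma_{P'}$ are flow equivalent if and only if some $g\in PGL_2(\mathbb R)$ satisfies $g\Gamma g^{-1}=\Gamma'$ and $gV=V'$.*

The hypothesis is mild. If $\widehat\Gamma$ is discrete, every $s_v$ lies in the commensurator of $\Gamma$, which is countable. So Theorem 1 applies as soon as $P$ has a finite vertex outside a countable set depending only on $\Gamma$.

It also applies to $\mathcal F$, because $PSL_2(\mathbb Z)$ is a maximal Fuchsian group and does not contain the half-turn about $e^{i\pi/3}$. This gives the following strengthening of [GL, Theorem 8.1].

**Corollary 2.** *Every polygon whose shift is topologically conjugate to $\Sigma_{\mathcal F}$ is isometric to $(PSL_2(\mathbb Z),\mathcal F)$. The automorphism group of $\Sigma_{\mathcal F}$ is $\mathbb Z\times\mathbb Z/2$, generated by $\sigma$ and the exchange of the letters $z\mapsto z\pm1$.*

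For comparison, the fundamental triangle of $PSL_2(\mathbb Z)$ with vertices $0,e^{i\pi/3},\infty$ has a shift that is flow equivalent, but not conjugate, to $\Sigma_{\mathcal F}$.

The next two theorems hold for every polygon.

**Theorem 3.** *If $V=\emptyset$, then $\Sigma_P$ is of finite type. If $V\ne\emptyset$, then $\Sigma_P$ has no synchronizing word, and in particular it is not sofic.*

**Theorem 4.** *The shift $\Sigma_P$, up to relabelling, determines $(\Gamma,P)$ up to isometry if and only if $\widehat\Gamma$ is either nondiscrete or a triangle group of signature other than $(\infty,\infty,\infty)$.*

Theorem 4 is the counterpart of the dichotomy in [ELS], with cusps allowed.

The polygons of Adler and Flatto are the $(8g-4)$-gons obtained by cutting a closed hyperbolic surface of genus $g$ along a chain of $2g$ simple closed geodesics. They are parametrized by Teichmüller space.

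**Corollary 5.** *In genus $2$, all Adler–Flatto polygons have the same shift up to relabelling. In genus $g\geq3$, outside a countable union of proper submanifolds of Teichmüller space, the conjugacy class of the shift determines the polygon.*

By Theorem 4, the conclusion of Theorem 1(1) fails whenever $\widehat\Gamma$ is discrete and not a triangle group. For the triangle groups allowed in Theorem 4, I do not decide whether the conjugacy class suffices.

**Outline.** Some pasts in $\Sigma_P$ admit only countably many futures (§2). This forces a flow equivalence to induce local homeomorphisms of the space of geodesics (§3). They define projective structures on the circle that are invariant, up to finite sets, under a dense group. Such structures are standard (§4), so the local homeomorphisms come from one isometry (§5). For a conjugacy, counting crossings then recovers the sides (§6).

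## 2. Galleries

We use the Klein disc, so geodesics are Euclidean chords. Tiles and their sides, called *edges*, include their ideal vertices. Let $W\supset V$ be the set of all vertices, finite or ideal. The edges form a connected graph on $W$, and a vertex is an extreme point of every tile containing it.

The ideal vertices are exactly the cusps of $\Gamma$. With a cusp at $\infty$ in the upper half-plane, the tiles cut a small horoball into a periodic row of vertical strips [B, Chapters 9–10]. We use three facts.

- **(F1)** Only finitely many tiles have Euclidean diameter greater than a given $\delta>0$. Indeed, all such tiles meet a fixed compact subset of $\mathbb H$.
- **(F2)** The convex hull of two tiles meets the interiors of only finitely many tiles. Indeed, it is compact apart from finitely many cusp strips of finite width.
- **(F3)** If $V\neq\emptyset$, then $V$ accumulates at every point of $S^1$, and $\sum_{v\in V}(1-|v|^2)<\infty$. For the sum, note that $1-|v|^2=\cosh^{-2}d(0,v)$, and that a ball of radius $R$ contains $O(e^R)$ vertices.

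Let $\mathcal O=\{(a,b)\in S^1\times S^1:a\ne b\}$ be the space of closed chords, oriented from $a$ to $b$. A chord is *generic* if it misses $W$. Let $Z$ be the countable set of chords containing at least two points of $W$. Let $C_v$ be the set of chords containing a point $v$. For $v\in\mathbb H$ this is the circle $\{(a,s_va):a\in S^1\}$.

A generic chord crosses a sequence $x=(x_n)_{n\in\mathbb Z}$ of distinct tiles. Let $X$ be the closure of the set of these sequences in the product of discrete topologies. We call its elements *galleries*. The *past* of $x$ is $(x_n)_{n\le0}$, and its *future* is $(x_n)_{n\geq0}$.

For a block $w=(x_i,\dots,x_j)$ of a gallery, with $i\le0\le j$, let $[w]\subset X$ be the corresponding compact cylinder. We identify $\Sigma_P=X/\Gamma=[P]$.

Let $U_w\subset\mathcal O$ be the open set of chords crossing the tiles of $w$ in order, through interior points of their common edges. For a single tile, $U_w$ is the set of chords meeting its interior. If $i<j$, then $U_w$ consists of the oriented lines having one given finite set strictly on their left and another strictly on their right. It is then the image of a convex cone of affine functions, so it is connected.

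A generic gallery $x$ has a chord $\ell(x)=(a(x),b(x))$. It also has a *sign function* $\varepsilon_x:W\to\{\pm\}$, recording which vertices lie to the left of the chord.

**Lemma 2.1.**

(a) *The map $x\mapsto\varepsilon_x$ extends continuously to $X$, and its fibres are the $\sigma$-orbits. Its image $\mathcal H$ is the set of nonconstant pointwise limits of generic sign functions, so $\mathcal H$ depends only on $W$. For a tile $T$, it maps $[T]$ homeomorphically onto the set of $\varepsilon\in\mathcal H$ that are nonconstant on the vertices of $T$.*

(b) *The map $\ell$ extends continuously to $X\to S^1\times S^1$. As $n\to+\infty$, we have $x_n\to b(x)$ and $x_{-n}\to a(x)$.*

(c) *The fibres of $\ell$ are countable. If $a(x)=b(x)$, this point is a cusp.*

(d) *Every $\ell\in U_w$ is the chord of a gallery in $[w]$. This gallery is unique if $\ell$ is generic. If $\ell$ contains exactly one vertex $v$, there are exactly two such galleries, $x^\pm(\ell)$. Their signs differ only at $v$, and they depend continuously on $\ell\in (U_w\cap C_v)\setminus Z$.*

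*Proof.* (a) A generic chord crosses an edge exactly when its endpoints have opposite signs, and the signs give the direction of crossing. By (F2), once $x_0$ is fixed, a given edge can be crossed only at boundedly many indices. Since the edge graph is connected, each $\varepsilon_x(v)$ is determined by finitely many coordinates of $x$. Conversely, $\varepsilon_x$ and $x_0$ determine $x$ step by step. These statements pass to limits.

A nonconstant limit of generic sign functions is nonconstant on the vertices of some tile. For any such tile $T$, the approximating chords eventually cross $T$. Compactness of $[T]$ gives the remaining assertions.

(b) Let generic galleries $x^k$ tend to $x$, with chords tending to $(a,b)$. Every $x_n$ meets the segment $[a,b]$, and consecutive tiles touch. By (F1) and local finiteness, $x_n$ tends to $a$ or to $b$ as $n\to+\infty$.

Suppose it tends to $a\neq b$. Along a subsequence, the crossing points on the edges $x_n\cap x_{n+1}$ converge to points $p_n$, weakly ordered from $a$ to $b$. Hence every $p_n$ equals $a$, and all these edges end at the cusp $a$. Put $a=\infty$ in the upper half-plane. The edges then lie on vertical lines moving monotonically to infinity, and the chord of $x^k$ ends beyond more and more of them. So $b=\infty=a$, a contradiction.

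Thus $x_n\to b$, and likewise $x_{-n}\to a$. The limit $(a,b)$ is therefore determined by $x$, which gives the continuous extension.

(c), (d) If $a(x)\ne b(x)$, the chord determines the signs of all vertices off it, and along it the sign changes at most once. This leaves countably many possibilities. If $a(x)=b(x)$, then $\varepsilon_x$ is constant off this point, which must therefore be a vertex. For (d), approximate $\ell$ by generic chords, passing on either side of $v$, and apply (a). ∎

Call $x$ *past-thin* if only countably many galleries $y$ satisfy $y_n=x_n$ for all sufficiently negative $n$. This is equivalent to the same condition on its letter sequence in $\Sigma_P$. Define *future-thin* symmetrically. The next lemma also holds with time reversed.

**Lemma 2.2.**

(a) *If $x$ is past-thin and $y$ has the same past as $x$, then $\ell(y)=\ell(x)$.*

(b) *If $V\neq\emptyset$, there is a residual set $\mathcal G\subset S^1$ such that $x$ is past-thin whenever $a(x)\in\mathcal G$.*

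*Proof.* (a) For $w_n=(x_{-n},\dots,x_0)$ with $n\ge1$, the set $\ell([w_n])$ is the closure of $U_{w_n}$ in $S^1\times S^1$. It is compact and connected. Hence $\ell(\bigcap[w_n])=\bigcap\ell([w_n])$ is connected. It is also countable, so it is a point.

(b) For a nonempty open arc $J$ and $m\geq1$, consider the open set
$$\{a\in S^1:\ |v-a|<1/m\text{ and }s_va\in J\text{ for some }v\in V\}.$$
It is dense. Indeed, given $a_0$, choose $b\in J\setminus\{a_0\}$ and $v_k\in V$ tending to $a_0$. The points $s_{v_k}b$ tend to $a_0$ and eventually belong to the set. Let $\mathcal G$ be the intersection of these sets over all $m$ and a countable base of arcs, with the cusps removed.

Suppose that $a=a(x)\in\mathcal G$ and that $y_n=x_n$ for $n\le n_0$. Then $a(y)=a$. Assume $b(y)\ne b(x)$, and let $J$ be the open arc between these two points that avoids $a$.

Each edge $e_n=x_{n-1}\cap x_n$ with $n\le n_0$ meets both chords, and does not contain $a$. So every chord $(a,b)$ with $b\in J$ crosses every such $e_n$ at an interior point. These crossing points tend to $a$, and consecutive ones lie in a common tile. Hence the part of $(a,b)$ between $a$ and $e_{n_0}$ contains no vertex. This contradicts $a\in\mathcal G$.

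Thus $\ell(y)=\ell(x)$, and Lemma 2.1(c) leaves countably many $y$. ∎

**Proof of Theorem 3.** If $V=\emptyset$, the edges are disjoint complete geodesics. A word with no subword $\gamma\gamma^{-1}$ then determines nested half-planes, and a chord crossing the first and last boundaries crosses all of them in order. So $\Sigma_P$ is defined by forbidding the words $\gamma\gamma^{-1}$.

Recall that an allowed word $\omega$ is *synchronizing* if $\alpha\omega\beta$ is allowed whenever $\alpha\omega$ and $\omega\beta$ are. A sofic shift has finitely many follower sets [LM, Theorem 3.2.10], and a word with a minimal follower set is synchronizing.

Let $V\ne\emptyset$, and represent $\omega$ by a block $w$ ending at index $0$. Choose $x\in[w]$ with $a(x)\in\mathcal G$. If $\omega$ were synchronizing, the past of $x$ could be followed by the future of any $y\in[w]$. There are uncountably many such futures, because $U_w$ is open. This contradicts Lemma 2.2(b). ∎

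## 3. From symbolic maps to maps of chords

A *box* is a product $I\times J\subset\mathcal O$ of two nondegenerate closed arcs.

**Proposition 3.1.** *Assume $V\ne\emptyset$. Let $\Phi:[w]\to[P']$ be a continuous injection with the following properties.*

(i) *Galleries with the same past have images with the same past, and likewise for futures.*

(ii) *Past-thin galleries have past-thin images, and likewise for future-thin galleries.*

*Then there is a continuous injection $f:U_w\to\mathcal O$ such that $\ell(\Phi x)=f(\ell(x))$ whenever $\ell(x)\in U_w$. On every box in $U_w$ it has the form*
$$f(a,b)=(h_-(a),h_+(b)).$$
*Moreover, for each $v\in V$, all but finitely many chords of $C_v\cap U_w$ have a neighbourhood in $C_v$ on which*
$$h_+\circ s_v=s_{v'}\circ h_-\quad\text{for some }v'\in V'. \tag{1}$$

*Proof.* Let $T$ be the tile of $w$ with index $0$.

*Step 1: definition off $Z$.* Let $\ell\in U_w$ contain exactly one vertex $v$. We claim that
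$$\ell(\Phi x^+(\ell))=\ell(\Phi x^-(\ell)).$$
By symmetry, assume that $v$ lies ahead of the interior of $T$ along $\ell$. The backward ray from the interior of $T$ then contains no vertex, so $x^+$ and $x^-$ have the same past.

If the initial point of $\ell$ lies in $\mathcal G$, the claim follows from (i), (ii) and Lemma 2.2. Such chords are dense near $\ell$ in $C_v\setminus Z$, so the claim holds in general by Lemma 2.1(d).

Thus $f:U_w\setminus Z\to S^1\times S^1$ is well defined. It is continuous because $[w]$ is compact. Write $f=(f_-,f_+)$.

*Step 2: product form.* Fix a box $I\times J\subset U_w$. By compactness there is $c>0$ such that $|a-v|\geq c$ whenever a vertex $v$ lies ahead of the interior of $T$ on a chord $(a,b)$ of the box. With respect to arc length,
$$|s_v'(a)|=\frac{|s_va-v|}{|a-v|}=\frac{1-|v|^2}{|a-v|^2}.$$
So the set of $b\in J$ for which a given $v\in V$ occurs in this way has length at most $2\pi c^{-2}(1-|v|^2)$. By (F3) and the Borel–Cantelli lemma, for almost every $b\in J$ only finitely many $v$ occur.

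Take such a $b$ that is neither a cusp nor an endpoint of a chord in $Z$. After finitely many points are removed from $I$, the forward ray of $(a,b)$ contains no vertex. Each tile of its future is then locally constant in $a$, so the future is constant on each remaining interval. By (i) and Lemma 2.1(b), the continuous function $f_+(\cdot,b)$ takes finitely many values on $I$. Hence it is constant.

Choose $a_0\in I$ that is not an endpoint of a chord in $Z$, and put $h_+(b)=f_+(a_0,b)$. This function is continuous on $J$. The equality $f_+(a,b)=h_+(b)$ holds for a dense set of $b$, hence everywhere on the box off $Z$. The same argument gives $h_-$.

So $f$ extends continuously to $U_w$. The identity $\ell(\Phi x)=f(\ell(x))$ extends from generic galleries by continuity.

*Step 3: injectivity.* Since $\Phi$ is injective, Lemma 2.1 shows that $f$ is countable-to-one, and that a chord generic for $P'$ has at most one preimage. In particular, $h_-$ and $h_+$ are nowhere locally constant.

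Work in a box so small that their images lie in proper arcs. If one of them were not injective, it would take an interval of values at least twice. Then $f$ would take an open set of values at least twice, including a generic chord. So $f$ is locally injective and open.

If two distinct chords had the same image, disjoint neighbourhoods of them would have a generic chord in both images. Thus $f$ is injective. Its image is open and contains only countably many diagonal points, by Lemma 2.1(c). So the image lies in $\mathcal O$.

*Step 4: the relation (1).* The set
$$\{(x,y)\in[w]^2:\varepsilon_x(v)\neq\varepsilon_y(v)\}$$
is compact, and $\varepsilon_{\Phi x}\neq\varepsilon_{\Phi y}$ on it. So there is a finite set $F\subset W'$ on which these two sign functions always differ. Applying this to the pairs $x^\pm(\ell)$ and taking limits gives
$$f(C_v\cap U_w)\subset\bigcup_{v'\in F}C_{v'}.$$

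Since $h_\pm$ are injective, only a discrete subset of $C_v\cap U_w$ is mapped to chords with an endpoint in $F$. The sets $C_{v'}$ are closed, so we may delete the cusps from $F$.

Two distinct circles $C_{v'}$ meet in two chords, and $f$ is injective. So away from finitely many chords, $f$ maps $C_v$ locally into a single $C_{v'}$. This is (1). ∎

## 4. Almost invariant projective structures

A *structure* is an atlas on the complement of a finite subset of $S^1$, whose charts are continuous injections of open arcs into $S^1$ and whose transition maps are locally in $PGL_2(\mathbb R)$. The charts need not be differentiable. Write $p\sim q$ if the structures $p$ and $q$ agree off a finite set. The *standard* structure has Möbius charts.

**Proposition 4.1.** *Let $G$ be a dense subgroup of $PSL_2(\mathbb R)$. If $g_*p\sim p$ for every $g\in G$, then $p$ is standard off a finite set.*

We use iterated commutators and limiting flows, in the manner of Ghys [G] and Nakai [N]. The additional difficulty is that the exceptional set depends on $g$.

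*Proof. Step 1: nontrivial elements close to the identity.* Work in $SL_2(\mathbb R)$. Near $I$ we have $\|[y,z]-I\|\le C\|y-I\|\,\|z-I\|$.

Choose a hyperbolic $z_1\in G$ close to $I$. Then choose $z_0\in G$ much closer to $I$, with no fixed point in common with $z_1$. Put
$$z_{n+2}=[z_n,z_{n+1}],\qquad \tau_n=\operatorname{tr}z_n-2 .$$
These choices ensure that $\|z_n-I\|=O(4^{-n})$ and $0<|\tau_2|\le|\tau_1|\le1/10$.

We use the classical trace identity
$$\operatorname{tr}[z,[y,z]]-2=(\operatorname{tr}[y,z]-2)\bigl(\operatorname{tr}[y,z]-2-(\operatorname{tr}^2z-4)\bigr),$$
which can be checked with $z$ diagonal. For $n\ge1$ it gives
$$\tau_{n+2}=\tau_{n+1}\bigl(\tau_{n+1}-\tau_n(\tau_n+4)\bigr).$$
If $0<|\tau_{n+1}|\le|\tau_n|\le1/10$, the last factor has absolute value between $2.9|\tau_n|$ and $5.1|\tau_n|$. Hence $0<|\tau_{n+2}|\le|\tau_{n+1}|$. By induction, $z_n\ne I$ for all $n\geq1$.

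*Step 2: an arc without exceptional points.* Let $B(g)$ be the finite set of $\xi\in S^1$ such that $p$ is undefined at $\xi$ or at $g\xi$, or $g$ does not carry the germ of $p$ at $\xi$ to its germ at $g\xi$. Then
$$B(gk)\subset B(k)\cup k^{-1}B(g),\qquad B(g^{-1})=gB(g).$$

Put $B_n=B(z_n)\cup B(z_n^{-1})$. Since $|B(z_{n+2})|\le2|B(z_n)|+2|B(z_{n+1})|$, we have $|B_n|=O(3^n)$. Also, $B_{n+2}$ lies within distance $O(4^{-n})$ of $B_n\cup B_{n+1}$.

Therefore $\bigcup_{n\geq m}B_n$ is covered by $O(3^m)$ arcs of length $O(4^{-m})$. For large $m$, some open arc $K$ misses this union. Shrink $K$ so that it carries a chart $h$ of $p$.

*Step 3: the chart is analytic somewhere.* Let $K_0$ be an open arc with closure in $K$. For large $n$, the map $hz_nh^{-1}$ is locally Möbius on $h(K_0)$. So $hz_n=z_n'h$ on $K_0$ for a single Möbius map $z_n'$. These maps tend to the identity on an arc, hence in $PGL_2(\mathbb R)$.

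Write $z_n=\exp Y_n$ and $z_n'=\exp Y_n'$ with $Y_n,Y_n'\to0$, and set $\lambda_n=\|Y_n\|+\|Y_n'\|>0$. Along a subsequence, $(Y_n,Y_n')/\lambda_n\to(Y,Y')\ne(0,0)$. Iterating $\lfloor t/\lambda_n\rfloor$ times and passing to the limit gives
$$h(\exp(tY)\xi)=\exp(tY')h(\xi)$$
for $\xi\in K_0$ and small $t\geq0$.

Since $h$ is injective, both $Y$ and $Y'$ are nonzero. Choose $\xi$ so that the corresponding vector fields do not vanish at $\xi$ and $h(\xi)$. The formula shows that $h$ is an analytic diffeomorphism on some arc.

*Step 4: the Schwarzian vanishes.* Finitely many $G$-translates of that arc cover $S^1$. So the charts of $p$ are analytic diffeomorphisms off a finite set $F$. Their Schwarzian derivatives define a continuous quadratic differential $q$ on $S^1\setminus F$. For $g\in G$ we have $g^*q=q$ off a finite set, and hence wherever both sides are defined.

If a hyperbolic $g\in G$ fixes $\xi\notin F$, then $g'(\xi)^2q(\xi)=q(\xi)$, so $q(\xi)=0$. Such points are dense. Hence $q=0$, and the charts are Möbius off $F$. ∎

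## 5. Flow equivalence: proof of Theorem 1(2)

### Necessity

We use the Parry–Sullivan theorem ([PS]; see also [BCE, §4]). It states that flow equivalent subshifts contain clopen sets $D$ and $D'$, meeting every orbit with bounded gaps, whose first-return maps are conjugate. Let $\varphi:D\to D'$ be such a conjugacy for $\Sigma_P$ and $\Sigma_{P'}$. Regard it as a $\Gamma$-invariant map from the preimage $\widetilde D\subset X$ to $[P']$.

By uniform continuity, there is $N\geq1$ such that the $\Gamma$-class of $(x_{-N},\dots,x_N)$ determines whether $x\in\widetilde D$. We may also require that, for $x\in\widetilde D$, it determines:

- the previous and next return times of $x$;
- the previous and next return times of $\varphi x$, and the letters of $\varphi x$ between those times.

Call $w=(x_{-N},\dots,x_N)$ a *window* if $x\in\widetilde D$.

For a window $w$, the restriction $\varphi|_{[w]}$ satisfies the hypotheses of Proposition 3.1. Condition (i) follows by applying the choice of $N$ at successive returns. For (ii), a point is past-thin exactly when only countably many orbits are backward asymptotic to its orbit. Two points of $D$ have backward asymptotic $\sigma$-orbits exactly when their first-return orbits are backward asymptotic, and $\varphi$ preserves the latter relation. The same holds forwards.

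We obtain maps $f_w:U_w\to\mathcal O$ satisfying
$$f_{\gamma w}\circ\gamma=f_w\qquad(\gamma\in\Gamma). \tag{2}$$

**Lemma 5.1.** *For a compact set $\mathcal K\subset\mathcal O$, there are finitely many windows $w$ whose sets $U_w$ cover all but finitely many chords of $\mathcal K$.*

*Proof.* Choose $M$ so that any $M$ consecutive tiles of a gallery contain a window, after reindexing. The chords of $\mathcal K$ meet a fixed compact subset of $\mathbb H$, which meets a finite set $\mathcal T_0$ of tiles. Let $\mathcal T_1$ be the finite set of tiles within $M$ edge crossings of $\mathcal T_0$.

Discard the finitely many chords containing two vertices of tiles in $\mathcal T_1$. A remaining chord meets the interior of a tile in $\mathcal T_0$. In at least one direction from there, it meets no vertex of a tile in $\mathcal T_1$, so it crosses $M$ consecutive edges at interior points. It therefore lies in $U_w$ for a window made of tiles of $\mathcal T_1$. ∎

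Thus $E=\mathcal O\setminus\bigcup_wU_w$ is closed and discrete, and $\mathcal O\setminus E$ is connected.

**Lemma 5.2.** *For windows $w,\tilde w$ and a box in $U_w\cap U_{\tilde w}$, there is $\gamma'\in\Gamma'$ with $f_{\tilde w}=\gamma'f_w$ on the box.*

*Proof.* A generic chord $\ell$ of the box has galleries $x\in[w]$ and $\sigma^kx\in[\tilde w]$, with $k$ bounded by (F2). Their images in $\Sigma_{P'}$ differ by a bounded power of $\sigma$. Hence $f_{\tilde w}(\ell)=\gamma'f_w(\ell)$, with $\gamma'$ in a fixed finite set.

So finitely many closed sets $\{f_{\tilde w}=\gamma'f_w\}$ cover the box. Any two of them meet in a finite set, since $f_w$ is injective and a nontrivial Möbius map has at most two fixed points. A box minus a finite set is connected, so one of these sets is the whole box. ∎

For $(a,b)\notin E$, the germs of $h_-$ at $a$ and of $h_+$ at $b$ are now well defined up to postcomposition with Möbius maps. Denote these classes by $p^-(a,b)$ and $p^+(a,b)$. The class $p^+(a,b)$ is locally constant in $a$.

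Every compact $\mathcal K\subset\mathcal O$ lies in a set $\{|a-b|\geq\delta\}$. This set has connected slices and contains finitely many points of $E$. Hence:

$(\ast)$ *For all but finitely many $b$, the class $p^+(a,b)$ is the same for all $a$ with $(a,b)\in\mathcal K$. The symmetric statement holds for $p^-$.*

For $v\in V$, let $p_v^+$ be the structure whose germ at $b$ is $p^+(s_vb,b)$. Let $p_v^-$ be the structure whose germ at $a$ is $p^-(a,s_va)$. Both are defined off finite sets, because $C_v\cap E$ is finite.

By $(\ast)$, the $\sim$-classes of $p_v^+$ and $p_v^-$ do not depend on $v$. By (2), $\gamma_*p_v^\pm=p_{\gamma v}^\pm$, so $\Gamma$ fixes both classes. By (1) and Lemma 5.1 applied to $C_v$, we have $(s_v)_*p_v^-\sim p_v^+$, so $s_v$ exchanges the classes.

Thus both classes are fixed by a subgroup $G\supset\Gamma$ of index at most two in $\widehat\Gamma$. This group is not discrete. The Lie algebra of its closure is a nonzero subspace of $\mathfrak{sl}_2(\mathbb R)$ invariant under the Zariski dense group $\Gamma$, so $G$ is dense. By Proposition 4.1 and $(\ast)$, on each box in $U_w$ the maps $h_\pm$ are piecewise Möbius, with finitely many pieces.

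Consider a sub-box on which $h_-=g_-$ and $h_+=g_+$ are Möbius. If $v\in V$ lies on a chord interior to this sub-box, then (1) gives $g_+s_v=s_{v'}g_-$. Therefore
$$\operatorname{tr}(g_-^{-1}g_+s_v)=0 .$$
By (F3), there are three noncollinear such $v$. Their matrices $s_v$ span the traceless matrices, since half-turns form the hyperboloid model of $\mathbb H$ in $\mathfrak{sl}_2(\mathbb R)$. Hence $g_-^{-1}g_+$ is scalar.

This applies to every piece of $h_-$ paired with every piece of $h_+$. So on each box, and hence on the connected set $U_w$, the map $f_w$ is a single element of $PGL_2(\mathbb R)$.

By Lemma 5.2 and the connectedness of $\mathcal O\setminus E$, all the $f_w$ lie in one coset $\Gamma'g$. Now (2) gives $g\Gamma g^{-1}\subset\Gamma'$, and (1) gives $gV\subset V'$.

In particular $\widehat{\Gamma'}$ is not discrete, so the same argument applies with the polygons exchanged. Comparing covolumes gives $g\Gamma g^{-1}=\Gamma'$. Comparing the finite numbers of vertex orbits then gives $gV=V'$.

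### Sufficiency

We may assume $\Gamma=\Gamma'$ and $V=V'$. Then $W=W'$ and $\mathcal H=\mathcal H'$. By Lemma 2.1(a), applied on a finite clopen partition of $[P]$, there is a continuous map $u:[P]\to X'$ with $\varepsilon_{u(x)}=\varepsilon_x$. Extend it $\Gamma$-equivariantly to $X$. Then
$$u(\sigma^nx)=\sigma^{k_n(x)}u(x),\qquad k_n=\sum_{j=0}^{n-1}k_1\circ\sigma^j,$$
where $k_1$ is continuous and $\Gamma$-invariant. Let $K=\max|k_1|$.

We claim that $k_n>0$ everywhere for large $n$. Let $x\in[P]$ be generic, with $x_j=\gamma_jP$. The tile $u(x)_{k_j(x)}=u(\sigma^jx)_0$ belongs to $\gamma_j\mathcal T$, for a fixed finite set $\mathcal T$ of primed tiles. These tiles tend to $b(x)$, so $k_j(x)\to+\infty$.

If $k_n(x)\le0$, then $|k_j(x)|\le K$ for some $j\geq n$. This puts $\gamma_j$ in a finite set independent of $x$, and (F2) then bounds $j$. The claim follows for generic $x$, and for all $x$ by continuity.

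Fix such an $n$, and use the usual averaging of cocycles. Put $\beta=\frac1n\sum_{j=0}^{n-1}k_j$, so that $k_1+\beta\circ\sigma-\beta=k_n/n>0$. The formula
$$[x,t]\longmapsto[\,u(x),\ \beta(x)+t\,k_n(x)/n\,],\qquad0\le t\le1,$$
defines a continuous $\Gamma$-equivariant map between the suspensions of $X$ and $X'$. In both suspensions the flow lines are indexed by $\mathcal H$, and the map is an increasing bijection between corresponding lines. It descends to a continuous bijection of the compact mapping tori, which is a flow equivalence. ∎

## 6. Conjugacy: proof of Theorem 1(1)

Let $\varphi:\Sigma_P\to\Sigma_{P'}$ be a conjugacy, and apply §5 with $D=\Sigma_P$. After moving the second polygon by an isometry, we have $\Gamma=\Gamma'$, $W=W'$ and $f_w\in\Gamma$ for every window $w$.

Define $u:X\to X'$ by $u=f_w^{-1}\varphi$ on $[w]$. This is a continuous lift of $\varphi$ with $\ell(ux)=\ell(x)$. The galleries $u(\sigma x)$ and $\sigma u(x)$ differ by an element of $\Gamma$ fixing both endpoints of $\ell(x)$. For a dense set of $x$ that element must be trivial, so $u\sigma=\sigma u$. In particular, $u(x)_n$ depends only on $x_{n-N},\dots,x_{n+N}$.

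Call $p\in\mathbb H$ *ordinary* if it lies on no chord of $Z$. Such a point is interior to a tile $T$ of the first tiling and to a tile $T'$ of the second. On the compact set
$$X_p=\{x\in[T]:\ell(x)\in C_p\},$$
define an integer $c_p(x)$ by $u(x)_{c_p(x)}=T'$. This function is locally constant.

We claim that $c_p(x)$ depends only on $\ell(x)$. Suppose that $x^+\neq x^-$ in $X_p$ have the same chord. That chord contains exactly one vertex, say ahead of $p$. Then $x^+$ and $x^-$ have the same past, so $u(x^+)$ and $u(x^-)$ agree at all indices $\le-N$. The two galleries $\sigma^{c_p(x^\pm)}u(x^\pm)\in[T']$ also have the same past, since the backward ray from $p$ contains no vertex. The tiles of a gallery are distinct, so $c_p(x^+)=c_p(x^-)$.

Hence $c_p$ descends to a continuous integer-valued function on the circle $C_p$. It is therefore a constant $c(p)$.

Let $p,q$ be ordinary points on a generic chord. Suppose the segment from $p$ to $q$ crosses $n$ edges of the first tiling and $n'$ edges of the second. Let $x\in X_p$ be the gallery directed towards $q$. The tile of $u(x)$ containing $q$ has index $c(p)+n'$. Since $u\sigma^n=\sigma^nu$, it also has index $n+c(q)$. Thus
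$$n-n'=c(p)-c(q).$$
Exchanging $p$ and $q$ preserves the left side and negates the right side. So $n=n'$ and $c(p)=c(q)$.

Applied to short segments, the first equality shows that the two tilings have the same union of edges, and hence the same tiles. Any two ordinary points can be joined to a third by generic chords, so $c$ is constant. Hence $u=\sigma^{-c}$ on generic galleries, and therefore everywhere.

Finally, $P'=\gamma P$ for some $\gamma\in\Gamma$, and $\varphi$ is $\sigma^{-c}$ composed with the relabelling induced by $\gamma$. The converse is immediate. ∎

## 7. Relabellings and the Adler–Flatto question

Let $h$ be a homeomorphism of $S^1$ with $h\widehat\Gamma h^{-1}\subset PSL_2(\mathbb R)$. For $v\in V$, define $v^h$ by $s_{v^h}=hs_vh^{-1}$. For a cusp $v$, put $v^h=h(v)$. For a tile $T$, let $T^h$ be the convex hull of the images of its vertices.

**Proposition 7.1.** *The pair $(h\Gamma h^{-1},P^h)$ is a polygon, and its shift is a relabelling of $\Sigma_P$. If $V\neq\emptyset$, every polygon whose shift is a relabelling of $\Sigma_P$ arises in this way.*

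*Proof.* We may assume that $h$ preserves orientation. Whether a finite vertex $v$ lies to the left of, on, or to the right of a chord $(a,b)$ is determined by the cyclic order of $a,b,s_va$. For a cusp $v$, it is determined by the cyclic order of $a,b,v$. So $v^h$ has the same position relative to $h\ell$ as $v$ has relative to $\ell$. This has three consequences.

- Taking the chords along the sides of $T$, we see that $T^h$ is a convex polygon with corresponding vertices and sides.
- Taking separating chords, we see that distinct tiles have images with disjoint interiors.
- Taking short chords, we see that $v_n\to\xi\in S^1$ implies $v_n^h\to h(\xi)$.

If $\ell$ is generic with gallery $x$, then $h\ell$ crosses all the edges $x_n^h\cap x_{n+1}^h$, and these edges tend to its endpoints. So the tiles $x_n^h$ cover the open chord $h\ell$. Every point of $\mathbb H$ other than a new vertex lies on such a chord. Hence the new tiles cover $\mathbb H$.

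They meet side to side, with a finite cycle around each finite vertex, so the tiling is locally finite. The group $h\Gamma h^{-1}$ permutes the tiles simply transitively, and generic galleries correspond. This proves the first assertion.

Conversely, let $\gamma\mapsto\gamma'$ be a relabelling, inducing $\Phi:[P]\to[P']$. The forbidden two-letter words are exactly the words $\gamma\gamma^{-1}$, so every relabelling respects inversion. Now assume $V\ne\emptyset$. By Theorem 3, $V'\ne\emptyset$ as well.

Apply Proposition 3.1 with $w=(P)$. Every horizontal or vertical slice of $U_w$ is a nonempty arc, so the local maps $h_\pm$ patch together to continuous maps of $S^1$. By density, $\ell(\Phi x)=(h_-a(x),h_+b(x))$ for all $x\in[P]$. Since $\Phi$ commutes with reversal of galleries, $h_-=h_+=:h$. The inverse relabelling supplies an inverse for $h$.

If $x\in[P]$ has $x_1=\gamma P$, then $\Phi(\gamma^{-1}\sigma x)=\gamma'^{-1}\sigma\Phi(x)$. Hence $h\gamma^{-1}=\gamma'^{-1}h$ at both endpoints of $\ell(x)$. Such endpoints are dense in $S^1$, so $h\gamma h^{-1}=\gamma'$. Thus $\Gamma'=h\Gamma h^{-1}$, and $\Phi$ is induced by an equivariant bijection of tiles and of edges.

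Fix $v\in V$. For all but countably many $\ell\in C_v$, we have $\ell\notin Z$ and $h\ell\notin Z'$. The sets of edges crossed by $x^+(\ell)$ and $x^-(\ell)$ differ exactly by the edges at $v$. Their images both have chord $h\ell$. So $h\ell$ contains a vertex $v'$ whose edges are exactly the images of the edges at $v$.

This determines $v'$ independently of $\ell$. It also shows that $v'$ is a finite vertex, since it has finitely many edges. Hence $hs_vh^{-1}=s_{v'}$, and $h\widehat\Gamma h^{-1}\subset PSL_2(\mathbb R)$.

Finally, the chords meeting the interior of $P'$ and those meeting the interior of $P^h$ form sets with the same closure, namely the closure of $hU_w$. A convex polygon is determined by this closure, so $P'=P^h$. ∎

**Proof of Theorem 4.** The nondiscrete case follows from Theorem 1.

Suppose that $\widehat\Gamma$ is discrete. The homeomorphisms $h$ above, modulo postcomposition with $PGL_2(\mathbb R)$, form the Teichmüller space of the lattice $\widehat\Gamma$. This is a cell, and it is a point exactly when $\widehat\Gamma$ is a triangle group.

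Each $h$ is determined by the isomorphism it induces on $\Gamma$, and $\operatorname{Aut}(\Gamma)$ is countable. So only countably many points of this cell give a group conjugate to $\Gamma$. If $\widehat\Gamma$ is not a triangle group, Proposition 7.1 therefore gives nonisometric polygons with the same shift.

If $\widehat\Gamma$ is a triangle group and $V\ne\emptyset$, then every $h$ is Möbius, and Proposition 7.1 gives rigidity.

It remains to consider a triangle group $\Gamma=\widehat\Gamma$ with $V=\emptyset$. Its elliptic points lie inside edges, so they have order two. The signature is therefore $(\infty,\infty,\infty)$ or $(2,\infty,\infty)$.

In the first case, $P$ is an ideal quadrilateral with no self-paired side. By the proof of Theorem 3, an ideal quadrilateral for a once-punctured torus has the same shift.

In the second case, $P$ is an ideal triangle with exactly one self-paired side. So is any polygon with the same shift, by Theorem 3 and because relabellings respect inversion. Such a polygon is unique up to isometry. Indeed, put its vertices at $0,1,\infty$, with the vertical sides paired. That pairing fixes a cusp, so it is $z\mapsto z\pm1$. The half-turn exchanging $0$ and $1$ is then determined by requiring its product with this translation to be parabolic. ∎

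**Proof of Corollary 5.** There is a hyperelliptic mapping class $\iota$ preserving every curve of the chain. Its fixed locus in Teichmüller space has dimension $4g-2$, and is the whole space when $g=2$.

On this locus, $\iota$ is an isometry fixing the unique intersection point of any two consecutive geodesics of the chain. So $\widehat\Gamma$ is the group of all lifts of $\langle\iota\rangle$. Any two points of the locus are related by a boundary homeomorphism that conjugates these groups and matches the lifted chains. By Proposition 7.1, their shifts are relabellings of each other.

Now let $g\ge3$. If $\widehat\Gamma$ is discrete, it is a lattice properly containing the torsion-free group $\Gamma$. The surface then lies in one of countably many embedded Teichmüller spaces of orbifolds that it properly covers. By Singerman's list [S], genus $2$ is the only genus in which such a space can have full dimension. Outside these proper submanifolds, Theorem 1 applies. ∎
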